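\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\kk}{\mathsf k}
\newcommand{\As}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\d}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential mixing without noise in hydrodynamic pilot--wave theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stroboscopic pilot-wave equation describes a droplet propelled by the waves that it has left on a vibrating bath. Exponential mixing is known for this equation when white noise is added. We prove that wave memory can produce exponential mixing with no noise at all. For motion on a line with the Bessel wave form, we exhibit open sets of parameters and potentials, confining or periodic, for which the deterministic equation has a chaotic, exponentially mixing invariant measure. In an open region of phase space, an ensemble in which only the initial velocity is uncertain converges to this measure at an exponential rate. In the periodic case, the rescaled trajectory converges to a Brownian motion with positive diffusivity. The proof combines an expansion of the return map near a separatrix with a Dolgopyat estimate for a non-smooth roof function.
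\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time statistics of the deterministic integro-differential equation
\begin{equation}\label{eq:original}
m\ddot x(t)=-\dot x(t)-U'(x(t))+A\int_{-\infty}^t J_1\big(x(t)-x(s)\big)e^{-\nu(t-s)}\d s .
\end{equation}
This is the stroboscopic model of Oza, Rosales and Bush \cite{ORB} for a droplet, or walker, moving along a line on a vibrating bath. Here $m$ is the mass, $U$ is an external potential, $A$ is the wave amplitude, $1/\nu$ is the memory time, and $J_n$ denotes the Bessel function of order $n$.

\subsection{Physical background}

At each bounce a walker emits a standing wave with profile $J_0$, and it is pushed by the slope of all the waves that it has emitted. When these waves are long-lived, individual trajectories become erratic while their statistics remain reproducible. Examples include wavelike position histograms \cite{BO}, the unpredictable crossing of barriers \cite{Eddi}, and random walks \cite{DTB,Valani}. A basic question is where this randomness comes from. It has been attributed both to deterministic chaos and to the amplification of weak external perturbations \cite{LBNS,PL}. The existence of a stationary law is usually assumed, as in the formula for the mean wave field in \cite{DMB}.

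The rigorous ergodic theory of the model has so far relied on noise. Nguyen and Oza added white noise to the equation, in any dimension and with general wave forms. They proved unique ergodicity for smooth confining potentials \cite{NO1} and exponential mixing in the presence of a repulsive singularity \cite{NO2}. In their argument the noise is used to cancel the wave force, and the conclusion is the same as for a particle without waves. These results therefore leave open whether the waves themselves can create statistical behavior.

For the deterministic equation, the evidence is numerical. When $J_1$ is replaced by a sine, \eqref{eq:original} reduces to a Lorenz-like system of ordinary differential equations \cite{Durey,Valani}, which has been simulated in double wells \cite{VL} and in periodic potentials \cite{PV,VV}. Chaos has been proved for some low-dimensional discrete models of walkers; see the survey \cite{RB}. For \eqref{eq:original} itself, we know of no earlier proof of chaos, of a nontrivial mixing measure, or of diffusion.

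\subsection{Overview of the main results}

Our results may be summarized as follows.

\begin{theorem}\label{thm:informal}
There are nonempty open sets of data $(m,A,\nu,U)$, both among confining potentials and among even periodic potentials, for which the following holds. Fix the initial position and wave field in a suitable open set, and draw the initial velocity from any Lipschitz density on a suitable interval.

1. The joint law of position, velocity and wave field, taken modulo the period if $U$ is periodic, converges exponentially fast to a non-atomic invariant measure $\mu$ that does not depend on these choices. Correlations decay exponentially under $\mu$. Almost every trajectory equidistributes according to $\mu$ and has a positive Lyapunov exponent.

2. If $U$ is periodic, then $x(Nt)/\sqrt N$ converges in law, as $N\to\infty$, to a Brownian motion with positive diffusivity.
\end{theorem}

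The precise statements are Theorems \ref{thm:mixing} and \ref{thm:brownian}, and explicit potentials are given in Proposition \ref{prop:example}. The randomness is entirely due to memory, since for $A=0$ the energy decreases and the particle comes to rest. We also show that in suitable sinusoidal potentials every sequence of barrier crossings and reflections occurs (Proposition \ref{prop:sine}).

The scope of the theorem is limited in several ways. It concerns motion on a line, at large mass, in a narrow open window of parameters that we have not tried to bring into the laboratory range. The potentials have barriers of a particular asymmetric kind, so harmonic traps, Coulomb traps and the free walker are not covered. In contrast with the noisy equation, other invariant measures exist, and we do not claim that $\mu$ attracts globally.

The mechanism is the following. A heavy walker that reaches a barrier with energy $E$, measured from the top, lingers there for a time of about $\log(1/|E|)$. During that time the wave generated on its approach decays by a factor of about $|E|^\nu$. The walker then leaves through what remains of this wave, and loses an amount of energy proportional to $|E|^\nu$. For $\nu<1$ the energy return map thus has an expanding cusp, as in the Lorenz attractor.

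The idea of obtaining a Lorenz attractor from a pair of homoclinic loops goes back to Shilnikov. It was carried out for three-dimensional vector fields by Robinson \cite{Rob}, Rychlik \cite{Ry}, and Ovsyannikov and Turaev \cite{OT}. For Lorenz attractors, invariance principles are proved in \cite{HM}. Exponential mixing is proved in \cite{AM1} when the strong stable foliation is $C^{1+\alpha}$, and superpolynomial mixing in \cite{AM2} without that hypothesis. These theorems do not apply to \eqref{eq:original}. Infinitely many wave modes decay at nearly the same rate as the leading one, so the spectral condition that yields a smooth strong stable foliation fails.

We show instead that the roof function has a first-order Taylor expansion at almost every point, with a constant that depends only on the future orbit of that point. This constant serves as a Lyapunov function for the backward dynamics, and that is enough for a Dolgopyat estimate \cite{Dol}. We estimate pairs of inverse branches as Tsujii \cite{Ts} and Butterley and Eslami \cite{BE} do. Regularity of foliations outside small sets also plays a central role in \cite{BDL}, and our use of a Lyapunov weight is borrowed from \cite{HaM}. The inducing scheme follows Young \cite{Young} and Chernov \cite{Ch}.

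\subsection{Organization of the paper}

Section \ref{sec:main} contains the setting, the assumptions and the main theorems. The return map is computed in Section \ref{sec:return}, and the theorems are proved in Section \ref{sec:ergodic}. The explicit potentials are treated in Appendix \ref{sec:appendix}.

\section{Main results}\label{sec:main}

\subsection{Functional setting}

The kernel $J_0(x-y)=\frac1\pi\int_0^\pi e^{i(x-y)\cos\phi}\d\phi$ is positive definite. Let $\Hc$ be its real reproducing kernel Hilbert space, and put $\kk_x=J_0(\cdot-x)$. The map $x\mapsto\kk_x\in\Hc$ is smooth with bounded derivatives. Writing $\kk_x'=\partial_x\kk_x$, we have
\[
\la h,\kk_x\ra=h(x),\qquad \la h,\kk_x'\ra=h'(x),\qquad \|\kk_x'\|^2=\tfrac12 .
\]
Introduce the wave field $h(t)=\int_{-\infty}^te^{-\nu(t-s)}\kk_{x(s)}\d s$, and set $\eps=A/m$, $\gamma=1/A$ and $V=U/m$. Then \eqref{eq:original} becomes
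\begin{equation}\label{eq:system}
\dot x=v,\qquad \dot v=-V'(x)-\eps\big(\gamma v+h'(x)\big),\qquad \dot h=\kk_x-\nu h .
\end{equation}
For smooth $V$ bounded below, this defines a smooth flow $\Phi_t$ on $\mathcal X=\R^2\times\Hc$. The energy $E=\frac12v^2+V(x)$ satisfies
\begin{equation}\label{eq:energy}
\dot E=-\eps v\big(\gamma v+h'(x)\big).
\end{equation}
If $V$ is $L$-periodic, measures and observables are taken on the quotient of $\mathcal X$ by the isometry $(x,v,h)\mapsto(x+L,v,h(\cdot-L))$. We write $\|\varphi\|_{\Lip}=\sup|\varphi|+\Lip(\varphi)$.

\subsection{Main assumptions}

\begin{assumption}\label{ass:V}
The potential $V$ is smooth and has a crest $p$ with $V(p)=V'(p)=0$ and $V''(p)=-1$. Moreover, one of the following holds.

\textup{(W)} (Double well.) $V\to\infty$ at infinity, and there are $p_1<p<p_2$ such that $V<0$ on $(p_1,p_2)\setminus\{p\}$ and $V(p_j)=0\ne V'(p_j)$.

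\textup{(L)} (Lattice.) $V$ is even and $L$-periodic, $0<p<L/2$, and $V<0$ outside $\pm p+L\mathbb Z$.
\end{assumption}

Let $q_1$ and $q_2$ be the zero-energy solutions of $\ddot q=-V'(q)$ that approach $p$ from the left and from the right, normalized by $e^t|q_j(t)-p|\to1$ as $t\to\infty$. For $\nu\in(0,1)$ define
\begin{align*}
Z_j&=\int_\R e^{\nu t}\big(\kk_{q_j(t)}-\kk_p\big)\d t\in\Hc,\qquad D_j=\int_\R\dot q_j^2\d t,\\
W_j&=\nu\iint_{s<t}e^{-\nu(t-s)}\big[1-J_0(q_j(t)-q_j(s))\big]\d s\d t .
\end{align*}
We call $Z_j$ the \emph{wake} of $q_j$, because the wave generated by $q_j$ is $\kk_p/\nu+e^{-\nu t}Z_j+O(e^{-t})$ as $t\to\infty$. The numbers $D_j$ and $W_j$ measure the work done by the drag and by the wave.

\begin{assumption}\label{ass:wake}
We have $1-10^{-5}<\nu<1$, and $V_\beta$, $|\beta|\le\frac12$, is a smooth family of potentials of one of the two types in Assumption \ref{ass:V}, such that:

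1. $\la Z_1,Z_2\ra>0$ and $\big|\|Z_j\|^2/\la Z_1,Z_2\ra-2\big|<10^{-5}$ for $j=1,2$ and all $\beta$;

2. $Z_1'(p)Z_2'(p)>0$ for all $\beta$;

3. $W_1/D_1-W_2/D_2$ has opposite signs at $\beta=\frac12$ and $\beta=-\frac12$.
\end{assumption}

\begin{remark}
The numerical values place the return map near one convenient tent map and are not optimized. Part 3 allows drag and propulsion to be balanced on both sides of the crest at once. Part 2 is essential to the argument. If the product there is negative, as it typically is at a symmetric crest, then the expansion \eqref{eq:gz} below shows that the return map has a fold.
\end{remark}

The assumptions hold for flat-topped barriers with two alternating spacings.

\begin{proposition}\label{prop:example}
Fix $\nu\in(1-10^{-5},1)$. Let $L_1,L_2$ be sufficiently large, with $|L_1-L_2|\le\pi$ and $J_1(L_1)J_1(L_2)<0$. Put $L=L_1+L_2$, $\Omega=2\pi/L$, $p=L_1/2$ and
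\begin{equation}\label{eq:example}
V_\beta(x)=-\tfrac12Q(x)^2-\tfrac12M^2Q(x)^4(1+\beta\cos\Omega x),\qquad Q(x)=\frac{\cos\Omega x-\cos\Omega p}{\Omega\sin\Omega p}.
\end{equation}
For large $M$, this family satisfies Assumption \ref{ass:wake} and has type \textup{(L)}. For such $M$ and all small $\iota>0$, the family $V_\beta+\iota(x-p)^4$ satisfies it and has type \textup{(W)}.
\end{proposition}

After a constant is added, the second family obeys the conditions imposed on the confining potential in \cite{NO2}.

\subsection{Geometric ergodicity and diffusion}

Let $X_p=(p,0,\kk_p/\nu)$ be the state of a droplet that has always rested on the crest. For small $\eps$ it has a one-dimensional unstable manifold. Potentials carry the $C^\infty_{\rm loc}$ topology, and are perturbed among confining potentials in case (W) and among even $L$-periodic potentials in case (L).

\begin{theorem}\label{thm:mixing}
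Suppose that Assumption \ref{ass:wake} holds. For every sufficiently small $\eps>0$ there are $\gamma>0$ and $\beta$ such that the following is true for all data in a neighborhood of $(\eps,\gamma,\nu,V_\beta)$.

There are a non-atomic invariant probability measure $\mu$ with bounded support and constants $c,C>0$, and each branch of the unstable manifold of $X_p$ meets an open box $\{(x,h)\in O,\ v\in I_0\}$, with these properties. Fix $(x_0,h_0)\in O$ and put $X_t(v)=\Phi_t(x_0,v,h_0)$.

1. For every Lipschitz function $\rho$ on $I_0$, every bounded Lipschitz observable $\varphi$ and all $t\ge0$,
\begin{equation}\label{eq:convergence}
\Big|\int_{I_0}\varphi(X_t(v))\rho(v)\d v-\mu(\varphi)\int_{I_0}\rho(v)\d v\Big|\le Ce^{-ct}\|\varphi\|_{\Lip}\|\rho\|_{\Lip}.
\end{equation}

2. For all bounded Lipschitz $\varphi,\psi$ and all $t\ge0$,
\[
\big|\mu(\psi\cdot\varphi\circ\Phi_t)-\mu(\psi)\mu(\varphi)\big|\le Ce^{-ct}\|\varphi\|_{\Lip}\|\psi\|_{\Lip}.
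\]

3. For almost every $v\in I_0$, the measures $\frac1T\int_0^T\delta_{X_t(v)}\d t$ converge weakly to $\mu$, and $\liminf_{t\to\infty}t^{-1}\log\|\partial_vX_t(v)\|>0$.
\end{theorem}

\begin{theorem}\label{thm:brownian}
In case \textup{(L)} of Theorem \ref{thm:mixing}, there is $\mathfrak D>0$ with the following property. If $(x_0,h_0)\in O$ and the initial velocity has a Lipschitz probability density on $I_0$, then
\[
N^{-1/2}x(N\,\cdot)\Longrightarrow\sqrt{2\mathfrak D}\,B\quad\text{in }C([0,\infty))\text{ as }N\to\infty,
\]
where $B$ is a standard Brownian motion.
\end{theorem}

For a sinusoidal potential, part 2 of Assumption \ref{ass:wake} fails. The same return map still gives chaos in the topological sense.

\begin{proposition}\label{prop:sine}
Let $V(x)=(\ell/2\pi)^2\cos(2\pi x/\ell)$, where $\ell$ is large and $\sin(\ell-\pi/4)\le-\frac12$. For a nonempty open set of $(\eps,\gamma,\nu)$, every infinite sequence of crossings and reflections at the crests is realized by a solution of \eqref{eq:system}.
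\end{proposition}

\section{Estimates on the return map}\label{sec:return}

From now on, $c$ and $C$ are positive constants that may change from line to line. For a function of $(w,h)$ with $w\neq0$, the notation $O_k(\phi)$ means that its derivatives $(w\partial_w)^i\partial_h^j$ with $i+j\le k$ are bounded by $C\phi$. The same notation is used in the rescaled variables $(z,\eta)$ introduced below.

\subsection{Passage near a crest}

In this subsection we use only Assumption \ref{ass:V} and $\frac12<\nu<1$. For the linearization at $X_p$, the space $\{(0,0,h):h'(p)=0\}$ is an eigenspace with eigenvalue $-\nu_0=-\nu$. On the invariant complement $\R^2\times\R\kk_p'$, the characteristic polynomial is
\[
\big(\zeta^2+\eps\gamma\zeta-1-\tfrac{\eps}{2\nu}\big)(\zeta+\nu)+\tfrac\eps2 .
\]
Its roots $\lambda,-\nu_1,-\nu_2$ satisfy
\[
\lambda=1+O(\eps),\qquad \nu_1=\nu-\frac{\eps}{2(1-\nu^2)}+O(\eps^2),\qquad \nu_2=1+O(\eps).
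\]
Thanks to the block structure, the projections $\Pi_i$ associated with $-\nu_i$ are smooth in $\eps$, including at $\eps=0$. Put $\alpha_i=\nu_i/\lambda$ and $\alpha=\alpha_1$. For small $\eps>0$ we have $\alpha<\alpha_0<\alpha_2<2\alpha$.

Let $S$ be the set of separatrices of $\ddot q=-V'(q)$ described in Assumption \ref{ass:V}. It has two elements in case (W), and four elements modulo translation in case (L). A walker arriving at a crest along $e\in S$ leaves along $e^+$ if it crosses the crest, and along $e^-$ if it is reflected. Both $e\mapsto e^+$ and $e\mapsto e^-$ are bijections of $S$.

Choose a point $x_e$ on the final approach of $e$, close to the crest, making the choices symmetric in case (L). We use $\{x=x_e\}$ as a local section. The stable manifold of the crest meets it in a graph $E=E^s_e(h)$. We take $(w,h)$ as coordinates on the section, where
\[
w=\tfrac12\big(E-E_e^s(h)\big).
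\]
Let $(w_e,h_e)$ be the point at which the branch of the unstable manifold that continues $e$ meets the section. By symmetry, it is enough to consider separatrices that end at $p$.

\begin{proposition}\label{prop:passage}
Let $e=q_j$, and let $j'$ be the side of $p$ on which $e^\pm$ departs. For small $\pm w>0$, the map from the section of $e$ to that of $e^\pm$ and its flight time have the form
\begin{align}
(\bar w,\bar h)&=(w_{e^\pm},h_{e^\pm})+\sum_{i=0}^2|w|^{\alpha_i}\big(b_i(h),c_i(h)\big)+O_2(|w|^{2\alpha}),\label{eq:expansion}\\
\tau&=-\lambda^{-1}\log|w|+\tau_*(h)+O_2(|w|^\alpha).\label{eq:time}
\end{align}
The coefficients are smooth in $(h,\eps,\gamma)$ and, with their derivatives, continuous in $(\nu,V)$. The remainders are uniform for small $\eps$ and nearby data. At $\eps=0$ we have $b_0=b_1=0$ and $b_2=\pm1$. Moreover,
\begin{gather}
(b_0+b_1)(h_e)=-\tfrac{\eps\nu}2\la Z_j,Z_{j'}\ra+O(\eps^2),\qquad b_1(h_e)=-\eps\nu Z_j'(p)Z_{j'}'(p)+O(\eps^2),\label{eq:coefficients}\\
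w_e=\tfrac\eps2(W_j-\gamma D_j)+O(\eps^2).\label{eq:melnikov}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: normal form.} We use a normal form of the kind described in \cite{SSTC}. Let $(u,y)$ be unstable and stable coordinates at $X_p$, the unstable eigenvector having $x$-component one. The stable part $\As$ of the linearization satisfies $\|e^{t\As}\|\le Ce^{-\nu_1t}$ and $\|e^{-t\As}\|\le Ce^{\nu_2t}$ for $t\ge0$.

Straighten the invariant manifolds to $\{y=0\}$ and $\{u=0\}$, and linearize the scalar flow on the first. On the second, write the equation as $\dot y=\As y+N_0(y)$. It is linearized by $y\mapsto y+\int_0^\infty e^{-t\As}N_0(y(t))\d t$, which converges with all derivatives because $2\nu_1>\nu_2$. The system now reads
\[
\dot u=\lambda u+uN_1(y)+O(u^2|y|),\qquad \dot y=\As y+uN_2(u)y+O(|u||y|^2),
\]
with $N_1(0)=0$. Multiplying $u$ by $\exp\int_0^\infty N_1(e^{t\As}y)\d t$ removes $N_1$. Replacing $y$ by $\mathsf M(u)^{-1}y$ removes $N_2$, provided that
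\[
\mathsf M(u)=1+\int_0^\infty e^{t\As}\,ue^{-\lambda t}(N_2\mathsf M)(ue^{-\lambda t})\,e^{-t\As}\d t .
\]
Since $\lambda+\nu_1>\nu_2$, this equation has a smooth solution for small $u$, by contraction. All these changes are tangent to the identity and depend smoothly on the parameters. They give
\begin{equation}\label{eq:normal}
\dot u=\lambda u\big(1+O(|u||y|)\big),\qquad \dot y=\As y+O(|u||y|^2).
\end{equation}

\emph{Step 2: the expansion.} Divide the vector field by the factor $1+O(|u||y|)$ in \eqref{eq:normal}. An orbit starting at $(u_0,y_{\rm in})$, with $|u_0|=e^{-\lambda T}$, then reaches a fixed exit section $|u|=e^{\lambda t_0}$ at time $T+t_0$. Until then $|u(t)|=e^{-\lambda(T-t)}$ and
\[
y(t)=e^{t\As}y_{\rm in}+\int_0^te^{(t-s)\As}N(u(s),y(s))\d s,
\]
where $N$ is smooth and $N=O(|u||y|^2)$. Gr\"onwall's inequality, applied to this equation and to its first two derivatives in $(T,y_{\rm in})$, bounds $y(t)$ and those derivatives by $Ce^{-\nu_1t}$. At $t=T+t_0$, the integral and its first two derivatives are therefore at most
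\[
Ce^{-2\nu_1T}+C\int_0^{T+t_0}e^{-(\nu_1+\lambda)(T-s)}e^{-2\nu_1s}\d s\le Ce^{-2\nu_1T}.
\]
In the same way, the true flight time differs from $T+t_0$ by $O(e^{-\nu_1T})$, with two derivatives.

On the section of $e$ we have $|u_0|=|w|\,r(w,h)$, with $r$ smooth and positive. The map from the exit section to the next section is smooth. Taylor's formula thus gives \eqref{eq:expansion} and \eqref{eq:time}, together with the following description of the coefficients. Put
\[
y_i=r(0,h)^{\alpha_i}\,\Pi_i\,y_{\rm in}(0,h),
\]
and parametrize the outgoing branch by $|u|=e^{\lambda t}$. Let $\xi_i(t)$ be a solution of the variational equation along this branch whose $y$-component is $e^{-\nu_it}y_i$. By \eqref{eq:normal} such a solution exists, and its $u$-component is $O(e^{\lambda t})$ as $t\to-\infty$. Then $(b_i,c_i)$ is the projection of $\xi_i$, along the flow, onto the section of $e^\pm$.

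\emph{Step 3: the incoming wake.} Let $\eps=0$ and $h=h_e$. Let $y(t)$ be the normal coordinate along $q_j$, and let $t_e$ be the time at which $q_j$ meets its section. The function $y(t)$ solves $\dot y=\As y$, and it differs from the actual displacement from $X_p$ by $O(e^{-2\nu t})=o(e^{-t})$. Hence $(\Pi_0+\Pi_1)y(t)=e^{-\nu t}(0,0,Z_j)$, and the $x$-component of $y(t)$ has modulus $e^{-t}$.

The energy is conserved and vanishes on $\{u=0\}$, so \eqref{eq:normal} implies that $e^t\partial_uE(0,y(t))$ is constant. The quadratic part of $E$ is $-2u$ times the $x$-component of $y$. Letting $t\to\infty$ shows that the constant has modulus $2$. Thus $r(0,h_e)=e^{t_e}$. Identifying $(0,0,h)$ with $h$, we conclude that
\begin{equation}\label{eq:wake}
y_0+y_1=Z_j,\qquad y_1=2Z_j'(p)\kk_p'.
\end{equation}

\emph{Step 4: first order in $\eps$.} Let $i\in\{0,1\}$, and let $q(t)=q_{j'}(-t)$ be the outgoing separatrix. At $\eps=0$ the vector $y_i$ is a pure wave. The $x$-component of $\xi_i$ then solves the linearized Newton equation and tends to zero as $t\to-\infty$, so it is a multiple of $\dot q$. After subtracting a multiple of the flow direction, we have $\xi_i=(0,0,e^{-\nu t}y_i)$. Hence $b_i=0$ at $\eps=0$, and conservation of energy gives $b_2=\pm1$.

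Let $\chi$ be the $\eps$-derivative of the $x$-component of $\xi_i$ at $\eps=0$. It satisfies
\[
\ddot\chi+V''(q)\chi=-e^{-\nu t}y_i'(q),\qquad |\chi|+|\dot\chi|=O(|t|e^{-\nu t})\quad\text{as }t\to-\infty.
\]
Multiply by $\dot q=O(e^t)$ and integrate up to the time $t'$ of arrival at the next section. The variation of $E$ there is
\[
\eps\big(\dot q\dot\chi+V'(q)\chi\big)+O(\eps^2)=-\eps\int_{-\infty}^{t'}e^{-\nu t}y_i'(q)\dot q\d t+O(\eps^2).
\]
By \eqref{eq:energy}, $E^s_{e^\pm}(h)$ is the integral of $\eps v(\gamma v+h'(x))$ along the forward orbit in the stable manifold. Its variation is $\eps\int_{t'}^\infty e^{-\nu t}y_i'(q)\dot q\d t+O(\eps^2)$. The projection along the flow involves a time $O(\eps)$, and so changes both variations by $O(\eps^2)$. Subtracting and integrating by parts, we find
\[
2b_i=-\eps\nu\int_\R e^{-\nu t}\big[y_i(q)-y_i(p)\big]\d t+O(\eps^2)=-\eps\nu\la y_i,Z_{j'}\ra+O(\eps^2).
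\]
With \eqref{eq:wake}, this proves \eqref{eq:coefficients}.

Finally, let $h(t)$ be the wave generated by $q_j$. By \eqref{eq:energy},
\[
2w_e=-\eps\int_\R\dot q_j\big(\gamma\dot q_j+h'(q_j)\big)\d t+O(\eps^2).
\]
We have $\frac{\mathrm d}{\mathrm dt}[h(q_j)]=\dot q_jh'(q_j)+1-\nu h(q_j)$, and $h(q_j)\to1/\nu$ at both ends. Therefore $-\int\dot q_jh'(q_j)\d t=\int(1-\nu h(q_j))\d t=W_j$, which gives \eqref{eq:melnikov}.
\end{proof}

\subsection{Rescaling}

Put $B_+=2.2$, and define $\delta$ and the variables $(z,\eta)$ by
\begin{equation}\label{eq:scaling}
\tfrac{\eps\nu}2\la Z_1,Z_2\ra\delta^{\nu-1}=B_+,\qquad w=\delta z,\qquad h=h_e+\delta^{1/4}\eta .
\end{equation}
Let $I=[-0.22,1.01]$, let $\mathbb B$ be the closed unit ball of $\Hc$, and set $\Sigma=S\times I\times\mathbb B$. We usually omit the label $e\in S$, and write the return map as $P(z,\eta)=(g(z,\eta),G(z,\eta))$. We compare $g$ with the tent map
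\[
g_*(z)=1+5.4z\quad(z\le0),\qquad g_*(z)=1-1.2z\quad(z\ge0).
\]

\begin{proposition}\label{prop:return}
Under Assumption \ref{ass:wake}, there are $c,C>0$ with the following property. For every $\theta>0$ and all small $\eps>0$ there are $\gamma>0$ and $\beta$ such that, for these and all nearby data, $|\alpha-\nu|\le\theta$ and the following estimates hold on each half of each component of $\Sigma$:
\begin{gather}
g=z_*+O_2(|z|^\alpha),\qquad g_\eta=O_1(\theta|z|^\alpha),\qquad G=O_2(\theta|z|^\alpha),\label{eq:P1}\\
|g-g_*|\le10^{-4},\quad |g_z|\ge c|z|^{\alpha-1},\quad g_z\ge4.3\ \ (z<0),\quad g_z\le-1.18\ \ (z>0),\label{eq:P2}\\
\tau=\mathrm{const}-\lambda^{-1}\log|z|+O_2(\theta),\qquad\tau\ge2.\label{eq:P3}
\end{gather}
Here $z_*=w_{e^\pm}/\delta$, and $C$ is the constant implicit in the $O_k$ terms.
\end{proposition}

\begin{proof}
Note that $\delta=o(\eps)$. By \eqref{eq:melnikov} and the implicit function theorem, the equation $w_{q_1}=\delta$ has a solution $\gamma=W_1/D_1+o(1)$ that is continuous in $\beta$. By part 3 of Assumption \ref{ass:wake} and the intermediate value theorem, some $\beta$ also gives $w_{q_2}=\delta$. For this choice every $z_*$ equals $1$.

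Put $B_i=-\delta^{\alpha_i-1}b_i$. These functions are bounded in $C^2$ as functions of $h$, because $\delta^{O(\eps)}\to1$. By \eqref{eq:expansion},
\[
g=1-\sum_iB_i|z|^{\alpha_i}+O_2(\delta^{2\alpha-1}|z|^{2\alpha}),\qquad G=O_2(\delta^{\alpha-1/4}|z|^\alpha).
\]
Every derivative in $\eta$ gains a factor $\delta^{1/4}$. This proves \eqref{eq:P1}, and \eqref{eq:P3} follows in the same way from \eqref{eq:time}.

As $\eps\to0$, we have $B_2\to\mp1$ and $B_0+B_1-B_\pm\to0$ uniformly on $\{\pm z>0\}$, where $B_-=B_+\|Z_j\|^2/\la Z_1,Z_2\ra$. Consequently,
\begin{equation}\label{eq:limit}
g=1+z-B_\pm|z|^\nu+o(1)
\end{equation}
uniformly, and in $C^1$ away from $z=0$. Part 1 of the assumption gives the first bound in \eqref{eq:P2}, and the other bounds for $z\ge1$. For $|z|\le1$, write
\begin{equation}\label{eq:gz}
-zg_z=(\alpha_0B_0+\alpha B_1)|z|^{\alpha_0}+\alpha B_1\big(|z|^\alpha-|z|^{\alpha_0}\big)+\alpha_2B_2|z|^{\alpha_2}+o(1)|z|^{2\alpha}.
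\end{equation}
The second term is at least $c(|z|^\alpha-|z|^{\alpha_0})\ge0$, since part 2 of the assumption gives $B_1\ge c$. The other terms add up to at least $1.19|z|^{\alpha_0}$ for $z>0$, and to at least $4.35|z|^{\alpha_0}$ for $z<0$. This proves \eqref{eq:P2}.

We have used only uniform bounds on the remainders and strict inequalities on finitely many coefficients, which depend continuously on the data. The estimates therefore persist for nearby data.
\end{proof}

\section{Geometric ergodicity}\label{sec:ergodic}

We now work with the data of Proposition \ref{prop:return}. Up to and including Lemma \ref{lem:spread}, all constants are independent of $\theta$, and $\theta$ is taken small in terms of them. We put $\vartheta=\theta^{1/2}$ and
\[
\Sigma^\circ=S\times[-0.215,1.005]\times\tfrac12\mathbb B .
\]
By \eqref{eq:P1} and \eqref{eq:P2}, $\Sigma^\circ$ contains the $10^{-3}$-neighborhood of $P(\Sigma)$.

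\subsection{The stable foliation}

An \emph{unstable curve} is a smooth graph $\eta=\eta(z)$ whose slope $s=\eta'$ satisfies $|s|\le1$. The derivative $DP$ sends $(1,s)$ to $\chi\cdot(1,\bar s)$, where
\[
\chi=g_z+g_\eta s=g_z(1+O(\theta)),\qquad \bar s=(G_z+G_\eta s)/\chi=O(\theta).
\]
Thus unstable curves are preserved and expanded. For two points in the same half of a component of $\Sigma$, with slopes $s$ and $s'$, the estimates \eqref{eq:P1} and \eqref{eq:P2} give
\begin{equation}\label{eq:onestep}
|\log(\chi/\chi')|+|\bar s-\bar s'|\le C\big(|\log(z/z')|+|\eta-\eta'|\big)+C\theta|s-s'|.
\end{equation}
For $y\in S\times I$ we write $\hat y=(y,0)\in\Sigma$.

\begin{lemma}\label{lem:foliation}
There is a map $\pi:\Sigma^\circ\to S\times I$ such that
\begin{equation}\label{eq:pi}
\pi\hat y=y,\qquad\Lip(\pi-z)\le C\theta,\qquad|\log(\pi/z)|\le C\theta,
\end{equation}
and such that $f(y):=\pi P\hat y$ satisfies $f\circ\pi=\pi\circ P$. If $\pi X=y$, then the iterates $P^nX=(z_n,\eta_n)$ and $P^n\hat y=(\hat z_n,\hat\eta_n)$ satisfy
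\begin{equation}\label{eq:contraction}
\begin{gathered}
|\eta_{n+1}-\hat\eta_{n+1}|\le\tfrac12\vartheta|z_n|^\alpha|\eta_n-\hat\eta_n|,\\
|\log(z_n/\hat z_n)|+|\tau(P^nX)-\tau(P^n\hat y)|\le\vartheta|\eta_n-\hat\eta_n|.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We iterate slope fields, as in \cite{Rob,SS}. Given $\sigma:\Sigma\to\Hc^*$ with $|\sigma|\le1$ and $\Lip(\sigma)\le1$, set
\[
\mathcal T\sigma=\frac{(\sigma\circ P)G_\eta-g_\eta}{g_z-(\sigma\circ P)G_z}\quad(z\ne0),\qquad\mathcal T\sigma=0\quad(z=0).
\]
By \eqref{eq:P1} and \eqref{eq:P2}, we have $\mathcal T\sigma=zN(z,\eta,\sigma\circ P)$, where $N=O_1(\theta)$ and the derivative of $N$ in its last argument is $O(\theta)$. Since $|z|\|DP\|\le C$, it follows that
\[
|\mathcal T\sigma|\le C\theta|z|,\qquad\Lip(\mathcal T\sigma)\le C\theta,\qquad\sup|\mathcal T\sigma-\mathcal T\sigma'|\le C\theta\sup|\sigma-\sigma'|.
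\]
Hence $\sigma_n=\mathcal T^n0$ converges uniformly.

We claim that each point $X\in\Sigma^\circ$ lies on a graph $z=z(\eta)$, $\eta\in\mathbb B$, with $\mathrm dz=\sigma_n\,\mathrm d\eta$. Call it an $n$-leaf. The claim is clear for $n=0$, and for points with $z=0$. Otherwise, apply the implicit function theorem to the preimage of the $n$-leaf through $PX$. This gives a local graph through $X$ with slope $\sigma_{n+1}$. Along it the gradient of $\log|z|$ is $O(\theta)$, so the graph extends over $\mathbb B$. It is single-valued because the equation being solved is monotone in $z$. This proves the claim, and shows that $P$ maps $(n+1)$-leaves into $n$-leaves.

Let $\pi_nX$ be the value at $\eta=0$ of the $n$-leaf through $X$. Gr\"onwall's inequality along segments of $\mathbb B$ shows that the leaves converge, and that $\pi=\lim\pi_n$ satisfies \eqref{eq:pi} and
\begin{equation}\label{eq:pin}
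|\pi-\pi_n|\le\vartheta^{n+1}.
\end{equation}
The limiting leaves are invariant under $P$. Differentiating $G$, $\log|z|$ and $\tau$ along them gives \eqref{eq:contraction}.
\end{proof}

The map $f$ is locally bi-Lipschitz away from $0$. It satisfies $f(0\pm)=z_*$ and, almost everywhere,
\begin{equation}\label{eq:f}
|f-g_*|\le2\cdot10^{-4},\quad|f'|\asymp|y|^{\alpha-1},\quad f'\ge4\ \ (y<0),\quad f'\le-1.15\ \ (y>0).
\end{equation}
Write $\tau_n=\sum_{j<n}\tau\circ P^j$, and define the \emph{time lag}
\[
\omega(X)=\lim_{n\to\infty}\big[\tau_n(X)-\tau_n(\widehat{\pi X})\big].
\]
Here and below we ignore the countably many leaves that eventually reach $z=0$. By \eqref{eq:contraction}, the $j$th term of this series is at most $\vartheta^{j+1}$. The terms are singular on a dense family of leaves, so we can only expect $\omega$ to be regular at points whose orbits approach $z=0$ slowly. To quantify this, fix a large constant $C_0$ and put
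\[
\Lambda_n(y)=\prod_{j=0}^n\frac{C_0}{|f^jy|},\qquad\Psi(y)=\sum_{n\ge0}\vartheta^{n/4}\Lambda_n(y)^6 .
\]
Let $\kappa_1=(1-\nu)/2$. Every point has at most two preimages under $f$, and $|y|^{-\kappa_1}/|f'(y)|$ is bounded. Repeated changes of variables therefore give
\begin{equation}\label{eq:moments}
\int\Lambda_n^{\kappa_1}\d y\le C^{n+1},\qquad\text{and hence}\qquad\int\Psi^{\kappa_1/6}\d y<\infty .
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $X\in P(\Sigma)$ and $y=\pi X$, and suppose that $\Psi=\Psi(y)<\infty$. Then each of the functions $\phi=\pi-z$ and $\phi=\omega$ has a derivative at $X$, with
\begin{equation}\label{eq:taylor}
\|D\phi(X)\|\le7\vartheta^{1/4}\Psi^2,\qquad|\phi(X')-\phi(X)-D\phi(X)(X'-X)|\le10\Psi^3|X'-X|^{3/2}
\end{equation}
for $X'$ in the same component of $\Sigma^\circ$. Moreover, if $\chi_j$ and $\hat\chi_j$ are the expansion factors along the orbits of the vectors $(1,s)$ at $X$ and $(1,0)$ at $\hat y$, then
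\begin{equation}\label{eq:jacobian}
D\pi(X)(1,s)=\prod_{j\ge0}\chi_j/\hat\chi_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|X'-X|\le1/\Lambda_n(y)$. The derivatives of order $i=1,2$ of $P$ and $\tau$ are $O(|z|^{-i})$. If $C_0$ is large, induction on $j\le n$ shows that the $z$-coordinate of $P^jX'$ is within a factor $2$ of $f^jy$. The same is true, with a factor $3$, for the iterates of $\widehat{\pi_nX'}$ and $\widehat{\pi X'}$, since $\log|z|$ is nearly constant on leaves. By monotonicity along unstable curves, it is also true on the segment joining these two points.

At all these points, the derivatives of order $i=1,2$ of $g_n=z\circ P^n$ and of $\tau_n$ are at most $\Lambda_n^i$, while $|\partial_zg_n|\ge1$. Put $\omega_n(X')=\tau_n(X')-\tau_n(\widehat{\pi_nX'})$, and let $\phi_n$ be $\pi_n-z$ or $\omega_n$. Differentiating the identity $g_n(\widehat{\pi_nX'})=g_n(X')$ gives $\|D^2\phi_n\|\le\Lambda_n^6$. Also, \eqref{eq:contraction} and \eqref{eq:pin} give $|\phi-\phi_n|\le\Lambda_n^6\vartheta^{n+1}$. Hence
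\begin{equation}\label{eq:level}
|\phi(X')-\phi(X)-D\phi_n(X)(X'-X)|\le\Lambda_n^6\big(2\vartheta^{n+1}+r^2\big).
\end{equation}

Recall that $\Lambda_n^6\le\vartheta^{-n/4}\Psi$. Comparing \eqref{eq:level} for $n$ and $n+1$ at the radius $r=\vartheta^{(n+1)/2}/\Psi$, we obtain
\[
\|D\phi_{n+1}(X)-D\phi_n(X)\|\le6\Psi^2\vartheta^{(n+1)/4}.
\]
Since $\phi_0=0$, the limit $D\phi(X)=\lim D\phi_n(X)$ satisfies the first bound in \eqref{eq:taylor}. The second bound is trivial if $r\Psi>1$. Otherwise choose $n$ with $\vartheta^{(n+1)/2}<r\Psi\le\vartheta^{n/2}$. By \eqref{eq:level}, the error is at most
\[
3\Psi^3r^2\vartheta^{-n/4}+7\Psi^2\vartheta^{(n+1)/4}r\le10\Psi^3r^{3/2}.
\]

Finally, $D\pi_n(X)(1,s)=Dg_n(X)(1,s)/\partial_zg_n(\widehat{\pi_nX})$. Replacing $\pi_nX$ by $y$ changes the denominator by at most $\Lambda_n^2\vartheta^{n+1}$, which tends to zero. This proves \eqref{eq:jacobian}.
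\end{proof}

\subsection{The induced map}

We begin with an irreducibility property of $f$.

\begin{lemma}\label{lem:cover}
For every $\ell>0$ there are $n_0$ and $c>0$ with the following property. Given $e\in S$, every interval of length at least $\ell$ contains an interval $J$ that some $f^n$, $1\le n\le n_0$, maps homeomorphically onto $\{e\}\times[-0.1,0.95]$, with $\operatorname{dist}(f^jJ,0)\ge c$ for $j<n$.
\end{lemma}

\begin{proof}
An interval that avoids $0$ grows by a factor of at least $1.15$. If an interval of length $r$ contains $0$, then one of its two parts has an image $(z_*-r',z_*)$ with $r'\ge r/1.12$, because $\frac14+\frac1{1.15}<1.12$. Unless this image contains $0$, the next image has length at least $1.15r/1.12$. After a bounded number of steps, a subinterval is therefore mapped onto $(0,z_*)$, and then over $(-0.19,z_*)$.

By \eqref{eq:f}, the interval $(-0.19,z_*)$ in component $e$ has subintervals that are mapped onto the corresponding intervals in components $e^+$ and $(e^-)^+$. These two moves act transitively on $S$. We thus obtain an open interval on which $f^n$ is a homeomorphism onto $(-0.19,0.99)$ in any prescribed component. Let $J$ be the preimage of $[-0.1,0.95]$. The two intervals flanking $f^jJ$ avoid $0$. Their lengths are bounded below, since the branches of $f$ are uniformly H\"older continuous.
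\end{proof}

Put $\mathsf q=2/(1-\nu)$ and $\kappa_0=1/(\mathsf q+1)$. Call an interval $J$ \emph{$(n,K)$-regular} if
\[
|f^jJ|\le K\operatorname{dist}(f^jJ,0)^{1+1/\mathsf q},\qquad0\le j<n .
\]
Take two points on an unstable curve that $\pi$ maps onto such an interval. By regularity and \eqref{eq:pi}, their iterates satisfy $|\log(z_j/z_j')|\le C|z_j-z_j'|^{\kappa_0}$. Expansion and \eqref{eq:onestep} then give
\begin{equation}\label{eq:distortion}
|\log(z_j/z'_j)|+|\log(\chi_j/\chi'_j)|+|s_{j+1}-s'_{j+1}|\le C\,1.15^{-\kappa_0(n-j)}|z_n-z_n'|^{\kappa_0},\quad j<n.
\end{equation}
The constant depends only on $K$ and on the $C^2$ norm of the curve. In particular, $|(f^n)'|$ and $\Lambda_{n-1}$ vary on $J$ by a bounded factor. We will also use the following formula for the derivative of the flight time along the curve:
\begin{equation}\label{eq:timederivative}
\frac{\mathrm d\tau_n}{\mathrm dz_n}=\sum_{j<n}\frac{\tau_z+\tau_\eta s_j}{\chi_j\cdots\chi_{n-1}},\qquad\text{where}\quad\tau_z+\tau_\eta s_j=-\frac{1+O(\theta)}{\lambda z_j}.
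\end{equation}

We next choose a base interval $Y$, together with two pasts for which \eqref{eq:timederivative} takes very different values. Let $f_\pm^{-1}$ be the inverse branches of $f$. In one component, put $y_*=f^2(z_*)$, which is within $0.002$ of $-0.08$, and let $Y=[y_*+\ell,y_*+2\ell]$ with $\ell$ small. For a large integer $n_*$, consider the backward paths from $Y$ to
\[
Y_1=f_+^{-n_*-2}f_-^{-1}Y\qquad\text{and}\qquad Y_2=f_+^{-n_*}Y .
\]
The second path stays in $[0.06,0.92]$, an interval that $f_+^{-1}$ maps into itself. The first passes near $-0.2$, then near $1$, then through a compact subinterval of $(0,2\ell)$, and afterwards stays in $[0.06,0.92]$.

Leave aside the visit to $(0,2\ell)$. The remaining terms of \eqref{eq:timederivative} that belong to either path have total modulus at most some $M_0$, independent of $\ell$ and $n_*$. By \eqref{eq:P1}, the term for that visit has modulus at least $c\ell^{-\alpha}$. We fix $\ell$ so small that it exceeds $3M_0+5$.

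\begin{lemma}\label{lem:induce}
There are $K$ and $\kappa\in(0,\kappa_1/12)$ such that every interval $J$ has a partition, up to a null set, into $(n,K)$-regular intervals that $f^n$ maps onto $Y$, where $n\ge1$ depends on the piece. Moreover, $\int_J\Lambda_{n(y)}(y)^{6\kappa}\d y\le C$, where $C$ depends only on a lower bound for $|J|$.
\end{lemma}

\begin{proof}
Cut $I$ into strips at $0$ and at the points $\pm i^{-\mathsf q}$, $i\ge i_0$. The strips are $(1,K)$-regular for some $K$. By \eqref{eq:f}, the sum of $\sup1/|f'|$ over all strips is at most
\[
\tfrac14+\tfrac1{1.15}+C\sum_{i\ge i_0}i^{-3/2}\le1.13
\]
if $i_0$ is large. An interval of length at most $0.005$ either contains no cut point, or is mapped near $1$, where there are none. The sum of $\sup1/|(f^2)'|$ over the pieces into which it is cut in two steps is therefore at most $1.13/1.15<0.99$.

Partition $J$ according to the strips visited before time $n$, and let $\mathcal Z_n$ be the sum of $\sup1/|(f^n)'|$ over the pieces $J'$. Cover each $f^nJ'$ by at most $1+200|f^nJ'|$ short intervals. Bounded distortion then gives
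\[
\mathcal Z_{n+2}\le0.99\,\mathcal Z_n+C|J|.
\]
Hence $\mathcal Z_n\le C_1|J|$ at some time $n\le C\log(3/|J|)$. At that time, for each $r>0$, the pieces whose images are shorter than $r$ fill a fraction at most $C_1r$ of $J$.

In the middle third of each image of length at least $1/(2C_1)$, choose by Lemma \ref{lem:cover} an interval that is mapped onto $Y$. Declare its preimage to be an element of the partition. This completes one stage, which removes a fraction at least $c$ of $J$. Among the remaining intervals, those with images shorter than $r$ still fill a fraction at most $Cr$. Repeat the procedure on the image of each remaining interval.

All the intervals so obtained are regular with a single constant $K$. By bounded distortion, the two estimates on fractions hold at every stage conditionally on the earlier stages. Thus the number of stages has a geometric tail, and the duration of each stage after the first has a uniformly bounded conditional exponential moment. It follows that $|\{y:n(y)=k\}|\le Ce^{-ck}$. By H\"older's inequality and \eqref{eq:moments},
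\[
\int_J\Lambda_{n(y)}^{6\kappa}\d y\le C\sum_kC^{6\kappa k/\kappa_1}e^{-ck/2},
\]
and this is finite for small $\kappa$.
\end{proof}

We can now define a map $F:Y\to Y$ with full branches. By Lemma \ref{lem:cover}, the second and fourth fifths of $Y$ contain intervals that are mapped onto $Y_1$ and $Y_2$ in boundedly many steps, and from there onto $Y$. These are two branches of $F$, and we denote their inverses by $a_1$ and $a_2$. The other branches are obtained by applying Lemma \ref{lem:induce} to the three remaining intervals. All branches are regular, with a constant that does not depend on $n_*$.

Let $\Ac_n$ be the set of inverse branches of $F^n$. For $a\in\Ac_1$, write $F=f^{n(a)}$ on $aY$, and define the roof function there by
\[
R(y)=\tau_{n(a)}(\hat y)+\omega(P^{n(a)}\hat y).
\]
The definition of $\omega$ shows that if $\pi X=y$ and $F^n=f^k$ at $y$, then
\begin{equation}\label{eq:cocycle}
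R_n(y):=\sum_{j<n}R(F^jy)=\tau_k(X)+\omega(P^kX)-\omega(X).
\end{equation}
Put $d_0=1.15^{-\kappa_0/2}$. Let $d(y,y')=d_0^n$, where $n$ is the largest integer such that $y,y'\in aY$ for some $a\in\Ac_n$. We write $|\cdot|_d$ for the Lipschitz seminorm in this metric, taken on the set $\{\Psi<\infty\}$ of full measure.

\begin{proposition}\label{prop:induced}
If $n_*$ is large and $\theta$ is small, the following holds.

1. For all $a\in\Ac_n$, we have $|a'|\le1.15^{-n}$ and $\big|\log|a'|\big|_d+|R_n\circ a|_d\le C$.

2. We have $\sum_{a\in\Ac_1}|aY|\sup_{aY}\Lambda_{n(a)}^{6\kappa}\le C$.

3. If $\Psi(y)<\infty$ and $a\in\Ac_n$, then $\Delta_a(y):=(R_n\circ a)'(y)$ exists, and
\[
\big|R_n(a(y+r))-R_n(ay)-r\Delta_a(y)\big|\le C\Psi(y)^5|r|^{1+\kappa_0}.
\]

4. If $\Psi(y)\le\vartheta^{-1/10}$, then $|\Delta_{a\circ a_1}(y)-\Delta_{\tilde a\circ a_2}(y)|\ge1$ for all $a,\tilde a\in\Ac_n$ and $n\ge0$.
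\end{proposition}

\begin{proof}
Part 2 follows from Lemma \ref{lem:induce} and bounded distortion. For the other parts, let $F^n=f^k$ on $aY$, and consider the unstable curve $X(y)=P^k\widehat{ay}$, which satisfies $\pi X(y)=y$. By \eqref{eq:distortion}, its slope $s$ is uniformly $\kappa_0$-H\"older. Regard $t=\tau_k(\widehat{ay})$ as a function of the coordinate $z$ on this curve. The $j$th term of \eqref{eq:timederivative} is at most
\begin{equation}\label{eq:terms}
\frac{C|f^jaY|}{|Y|\operatorname{dist}(f^jaY,0)}\le C\,1.15^{-\kappa_0(k-j)},
\end{equation}
and the logarithm of its modulus is uniformly H\"older. Thus $t'$ is bounded in $C^{\kappa_0}$. Writing $\mathcal J=D\pi(X(y))(1,s)=1+O(\theta)$, we have
\begin{equation}\label{eq:roof}
R_n(ay)=t+\omega(X(y)),\qquad\frac1{|a'(y)|}=|\chi_0\cdots\chi_{k-1}|\,\mathcal J,\qquad\Delta_a(y)=\frac{t'+D\omega(X(y))(1,s)}{\mathcal J}.
\end{equation}

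For part 1, it remains to bound the seminorms of $\omega(X(y))$ and $\log\mathcal J$. By \eqref{eq:onestep}, \eqref{eq:contraction} and \eqref{eq:jacobian}, each is a series whose $j$th term is $O(2^{-j})$. Suppose that $d(y,y')=d_0^i$. Then $[y,y']$ is regular for $i$ steps, and $a[y,y']$ is regular for $k+i$ steps. By \eqref{eq:distortion}, the values at $y$ and $y'$ of a term with $j<i/2$ differ by $O(1.15^{-\kappa_0(i-j)})$. Summing these differences and the remaining terms gives $O(d_0^i)$.

For part 3, Lemma \ref{lem:taylor} applied to $\pi$ shows that the coordinate $z$ changes by $r/\mathcal J+O(\Psi^3|r|^{1+\kappa_0})$ between $X(y)$ and $X(y+r)$. We insert this into the expansions of $t$ and $\omega$, whose derivatives are $O(\Psi^2)$.

For part 4, choose $n_*$ so large that, by \eqref{eq:terms}, the terms preceding either special path add up to at most $1$. Then $|t'|\ge2M_0+4$ for $a\circ a_1$, and $|t'|\le M_0+1$ for $\tilde a\circ a_2$. Since $\|D\omega\|\le7\vartheta^{1/20}$, the claim follows from \eqref{eq:roof}.
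\end{proof}

\subsection{Oscillatory cancellation}

Part 1 of Proposition \ref{prop:induced} says that $F$ is a Gibbs--Markov map with full branches. We recall the standard consequences \cite{AD}. There is an ergodic invariant probability measure $\mu_Y$ whose density has a $d$-Lipschitz logarithm, with bounds depending only on $|Y|$ and the distortion constant. The transfer operator of $\mu_Y$ has the form
\[
\Lc^n\phi(y)=\sum_{a\in\Ac_n}p_a(y)\phi(ay),\qquad\sum_ap_a=1,\quad p_a\asymp|a'|,\quad|\log p_a|_d\le C .
\]
On the space $\Bc$ of $d$-Lipschitz functions, $\Lc^n$ converges exponentially fast in norm to the map $\phi\mapsto\int\phi\d\mu_Y$. Since $1/|a'|\le\Lambda_{n(a)}\circ a$, part 2 of the proposition implies
\begin{equation}\label{eq:lengths}
\sum_{a\in\Ac_k}|aY|^{1-\kappa}\le C^k .
\end{equation}

The separation in part 4 is available only where $\Psi$ is not too large. The next lemma shows that this suffices to spread out the slopes $\Delta_a$ at every scale.

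\begin{lemma}\label{lem:spread}
There are $c,C>0$ such that, for $0<r<1$, $n\ge\log(1/r)$ and $\xi\in\R$,
\[
\sum\big\{p_a(y):a\in\Ac_n,\ |\Delta_a(y)-\xi|\le r\big\}\le Cr^c\,\Psi(y)^\kappa .
\]
\end{lemma}

\begin{proof}
For $a\in\Ac_1$, the definition of $\Psi$ gives $\Psi(ay)\le\Lambda_{n(a)}(ay)^6(2+\vartheta^{1/4}\Psi(y))$. By part 2 of Proposition \ref{prop:induced}, for small $\theta$ we obtain the Lyapunov inequality
\[
\Lc\Psi^\kappa\le C_2+\tfrac12\Psi^\kappa .
\]
Let $p_0>0$ be a lower bound for $p_{a_1}$ and $p_{a_2}$. Put $\Theta=1+p_0\Psi^\kappa/(2C_2)$ and $\mathcal E=\{\Psi\le\vartheta^{-1/10}\}$. Everywhere we have $(1-p_0)\Lc\Theta\le(1-p_0/2)\Theta$. Outside $\mathcal E$ we have $\Psi^\kappa\ge4C_2$, and so $\Lc\Psi^\kappa\le\frac34\Psi^\kappa$. Hence there is $d_1<1$ such that
\begin{equation}\label{eq:lyapunov}
(1-p_0\mathbf 1_{\mathcal E})\Lc\Theta\le d_1\Theta .
\end{equation}

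Write $a=a^{(n)}\circ\dots\circ a^{(1)}$ with $a^{(i)}\in\Ac_1$, and put $a^{[k]}=a^{(k)}\circ\dots\circ a^{(1)}$. Define
\[
H_k(y)=\sup_{n\ge k,\ \xi\in\R}\ \sum\big\{p_a(y):a\in\Ac_n,\ |\Delta_a(y)-\xi|<\tfrac12|(a^{[k]})'(y)|\big\}.
\]
For $a=\tilde a\circ a^{(1)}$, the chain rule reads
\[
\Delta_a(y)=\Delta_{a^{(1)}}(y)+(a^{(1)})'(y)\,\Delta_{\tilde a}(a^{(1)}y).
\]
The branches with a given $a^{(1)}$ therefore contribute at most $p_{a^{(1)}}(y)H_{k-1}(a^{(1)}y)$. If $y\in\mathcal E$, part 4 of Proposition \ref{prop:induced} shows that the choices $a^{(1)}=a_1$ and $a^{(1)}=a_2$ cannot both contribute. By the Cauchy--Schwarz inequality,
\[
H_k^2\le(1-p_0\mathbf 1_{\mathcal E})\Lc(H_{k-1}^2).
\]
Since $H_0\le1\le\Theta$, induction and \eqref{eq:lyapunov} give $H_k^2\le d_1^k\Theta$.

By \eqref{eq:lengths}, the branches with $|(a^{[k]})'(y)|\le2r$ have total weight at most $r^\kappa C^{k+1}$. It remains to take $k$ equal to the integer part of a small multiple of $\log(1/r)$.
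\end{proof}

We now fix $\theta$ and the data, and allow constants to depend on them. By \eqref{eq:P3}, we have $1\le R\le C\log\Lambda_{n(a)}$ on $aY$, so $R$ has an exponential moment. Put $\bar R=\int R\d\mu_Y$. The operators $\Lc_\zeta\phi=\Lc(e^{-\zeta R}\phi)$ on $\Bc$ are analytic in a strip $|\operatorname{Re}\zeta|\le\sigma_0$.

\begin{proposition}\label{prop:resolvent}
There is $\sigma_1>0$ such that $(1-\Lc_\zeta)^{-1}$ is analytic for $|\operatorname{Re}\zeta|\le\sigma_1$, except for a simple pole at $0$ with residue $\phi\mapsto\bar R^{-1}\int\phi\d\mu_Y$. Its norm is at most $C|\zeta|^C$ in this strip when $|\operatorname{Im}\zeta|\ge1$.
\end{proposition}

\begin{proof}
For real $b$, part 1 of Proposition \ref{prop:induced} gives
\begin{equation}\label{eq:LY}
|\Lc_{ib}^n\phi|\le\Lc^n|\phi|,\qquad|\Lc_{ib}^n\phi|_d\le C(1+|b|)\sup|\phi|+d_0^n|\phi|_d .
\end{equation}
We first treat large $|b|$, and by conjugation we may take $b>0$. Set $\|\phi\|_b=\sup|\phi|+|\phi|_d/b$. Let $\|\phi\|_b\le1$, let $n=\lceil C_3\log b\rceil$ with $C_3$ large, and put $\psi=\Lc_{ib}^n\phi$. Then $|\phi\circ a|_d\le1$ for all $a\in\Ac_n$.

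Put $\kappa_2=\kappa_0/10$, $r_0=b^{-1+\kappa_2}$ and $k=\lfloor c_1\log b\rfloor$. Call $y$ good if $\Psi(y)\le b^{\kappa_2}$ and $[y,y+r_0]\subset aY$ for some $a\in\Ac_k$. By \eqref{eq:moments} and \eqref{eq:lengths}, the other points have measure at most $Cb^{-\kappa\kappa_2}+r_0^\kappa C^k$. This is $O(b^{-c})$ if $c_1$ is small. For good $y$ and almost every $r\in[0,r_0]$, part 3 of Proposition \ref{prop:induced} gives
\[
\psi(y+r)=\sum_{a\in\Ac_n}p_a(y)\phi(ay)e^{-ibR_n(ay)}e^{-ibr\Delta_a(y)}+O\big(d_0^k+b^{1+5\kappa_2}r_0^{1+\kappa_0}\big).
\]
The error is $O(b^{-c})$. Squaring and averaging over $r$, we find
\[
\frac1{r_0}\int_0^{r_0}|\psi(y+r)|^2\d r\le\sum_{a,\tilde a}p_a(y)p_{\tilde a}(y)\min\Big\{1,\frac{2b^{-\kappa_2}}{|\Delta_a(y)-\Delta_{\tilde a}(y)|}\Big\}+Cb^{-c}.
\]
By Lemma \ref{lem:spread}, applied at the scale $b^{-\kappa_2/2}$, the right-hand side is at most $Cb^{-c}\Psi(y)^\kappa$. Integrating in $y$ and using $|\psi|\le1$, we obtain $\int|\psi|^2\d\mu_Y\le Cb^{-c}$.

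Since $\|\psi\|_b\le C$, the exponential convergence of $\Lc^n$ gives
\[
\sup|\Lc_{ib}^n\psi|\le\int|\psi|\d\mu_Y+Ce^{-cn}b\le Cb^{-c}.
\]
One more application of \eqref{eq:LY} yields $\|\Lc_{ib}^{3n}\|_b\le Cb^{-c}$.

The function $\zeta\mapsto\log\|\Lc_\zeta^{3n}\|_b$ is subharmonic on the disc $|\zeta-ib|<\sigma_0$. It is at most $C\log b$ there, because $\|\Lc_\zeta\|_b\le C$. By the estimate just proved, it is at most $-c\log b$ on the vertical diameter. The two-constants theorem, applied in each half-disc, gives $\|\Lc_\zeta^{3n}\|_b\le\frac12$ for $|\zeta-ib|\le\sigma_1$, with $\sigma_1$ independent of $b$. Summing the Neumann series proves the claim for large $|\operatorname{Im}\zeta|$.

For every real $b$, the operator $\Lc_{ib}$ has essential spectral radius less than one. This follows from \eqref{eq:LY} and the compactness of the unit ball of $\Bc$ in $L^1$, as in \cite{AD}. Suppose that $\Lc_{ib}\phi=\phi\neq0$ with $b\ne0$. Then $|\phi|\le\Lc|\phi|$, so $|\phi|$ is constant, and equality in the triangle inequality gives $e^{-ibR}\phi=\phi\circ F$. Thus $\phi^j$ is fixed by $\Lc_{ijb}$ for all $j$, contrary to the estimate at large frequencies. Finally, near $\zeta=0$ the operator has a simple leading eigenvalue $1-\bar R\zeta+O(\zeta^2)$. We conclude by decreasing $\sigma_1$.
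\end{proof}

\subsection{Proof of the main results}

Orbits that start in $\Sigma$ remain in a bounded set, modulo translation in case (L). The vector field is therefore bounded and Lipschitz in the region that we consider.

\begin{lemma}\label{lem:shadow}
If $X\in\Sigma^\circ$ and $y=\pi X$, then $\|\Phi_{t+\omega(X)}X-\Phi_t\hat y\|\le Ce^{-ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $t_n=\tau_n(\hat y)$. By \eqref{eq:P3}, $\frac12\vartheta|z|^\alpha\le e^{-c\tau}$, so \eqref{eq:contraction} proves the bound at the times $t_n$. Gr\"onwall's inequality, forward or backward in time, extends it to all $t$ within distance $c't$ of some $t_n$, for a small $c'>0$. At any other large time $t$, both orbits are in a passage near the same crest, at time distance at least $c't-C$ from its two ends. By Step 2 in the proof of Proposition \ref{prop:passage}, both are then within $Ce^{-ct}$ of the rest state.
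\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Each branch of the unstable manifold meets $\Sigma$ at a point $(z_*,0)$ in the interior of $\Sigma^\circ$. We take a small box around this point. The segment $v\mapsto(x_0,v,h_0)$ flows to $\Sigma^\circ$ in a short time $t_{\rm in}(v)$, of either sign. Its image $\Gamma(v)$ has slope zero when $x_0=x_e$. If the box is small, it is therefore an unstable curve, with uniform bounds on its length and $C^2$ norm.

Apply Lemma \ref{lem:induce} to $\pi\Gamma$. On a piece with return index $k$, define
\[
y_0=\pi P^k\Gamma(v),\qquad T_0=t_{\rm in}(v)+\tau_k(\Gamma(v))+\omega(P^k\Gamma(v)),
\]
and put $y_n=F^ny_0$ and $T_n=T_0+R_n(y_0)$. By \eqref{eq:cocycle} and Lemma \ref{lem:shadow},
\begin{equation}\label{eq:shadow}
\|X_{T_n+t}(v)-\Phi_t\hat y_n\|\le Ce^{-ct},\qquad\|\Phi_{R_n(y)+t}\hat y-\Phi_t\widehat{F^ny}\|\le Ce^{-ct},
\end{equation}
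uniformly in $n$.

\emph{The measure.} Define probability measures
\[
\mu_t(\varphi)=\frac1{\bar R}\int_Y\int_0^{R(y)}\varphi(\Phi_{t+s}\hat y)\d s\d\mu_Y(y).
\]
The measure $\mathrm ds\d\mu_Y/\bar R$ is invariant under the suspension semiflow over $F$ with roof $R$. The second bound in \eqref{eq:shadow} thus gives $|\mu_{t+t'}(\varphi)-\mu_t(\varphi)|\le Ce^{-ct}\|\varphi\|_{\Lip}$ for all $t'\ge0$. Since the phase space is complete and separable, $\mu_t$ converges at this rate to a probability measure $\mu$ with bounded support. It is invariant because $\mu_t=(\Phi_t)_*\mu_0$.

\emph{Part 1.} Assume that $\|\varphi\|_{\Lip}$ and $\|\rho\|_{\Lip}$ are at most one, and write $\E$ for integration against $\rho(v)\d v$. Let $\phi_\zeta$ be the density of $\E[e^{-\zeta T_0};y_0\in\mathrm dy]$ with respect to $\mu_Y$. The proof of part 1 of Proposition \ref{prop:induced} applies to each piece of $\Gamma$, and $T_0$ has an exponential moment by Lemma \ref{lem:induce}. Hence $\phi_\zeta\in\Bc$ is analytic in a strip about the imaginary axis, with norm at most $C(1+|\zeta|)$.

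Let $\mathsf b_r$ be a smooth probability density on $(0,r)$, obtained by rescaling a fixed one, with $r\le1$. Let $\mathsf u(t,\cdot)$ be the density of $\sum_n\E[\mathsf b_r(t-T_n);y_n\in\mathrm dy]$ with respect to $\mu_Y$. Its Laplace transform in $t$ is
\[
\hat{\mathsf b}_r(\zeta)(1-\Lc_\zeta)^{-1}\phi_\zeta ,
\]
and $\hat{\mathsf b}_r(\zeta)$ decays faster than any power of $1+r|\zeta|$. By Proposition \ref{prop:resolvent}, we may move the contour of inversion to $\operatorname{Re}\zeta=-c$. This gives
\begin{equation}\label{eq:renewal}
\big|\mathsf u(t,y)-\E[1]/\bar R\big|\le Cr^{-C}e^{-ct},\qquad t\in\R .
\end{equation}

Up to an error $O(r)$, we have $\E\varphi(X_{2t})=\int\mathsf b_r(t')\E\varphi(X_{2t-t'})\d t'$. The set where $T_0>t-1$ has exponentially small measure. Elsewhere, write $t-t'=T_n+s$ with $0\le s<R(y_n)$, and apply \eqref{eq:shadow}. We obtain
\[
\E\varphi(X_{2t})=\int_Y\int_0^{R(y)}\mathsf u(t-s,y)\varphi(\Phi_{t+s}\hat y)\d s\d\mu_Y(y)+O(r+e^{-ct}).
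\]
By \eqref{eq:renewal} and the exponential moment of $R$, the integral equals $\E[1]\mu_t(\varphi)+O(r^{-C}e^{-ct})$. Taking $r=e^{-c't}$ with $c'$ small proves \eqref{eq:convergence}.

\emph{Part 2.} Normalize $\varphi$ and $\psi$, and take $\rho$ to be a fixed probability density. The preceding estimates use only three things about the observable: its supremum, its Lipschitz constant along orbits, and the bound $Ce^{-ct}$ for the difference of its values at the pairs of points in \eqref{eq:shadow}. The continuous observable $\psi\cdot\varphi\circ\Phi_t$ satisfies such bounds uniformly in $t\geq0$. Therefore, for $s\ge0$,
\[
\mu(\psi\cdot\varphi\circ\Phi_t)=\E[\psi(X_s)\varphi(X_{s+t})]+O(e^{-cs}).
\]
The function $v\mapsto\psi(X_s(v))\rho(v)$ has Lipschitz norm at most $Ce^{Cs}$. Two applications of \eqref{eq:convergence} show that the right-hand side is $\mu(\psi)\mu(\varphi)+O(e^{-cs}+e^{Cs-ct})$. We take $s$ to be a small multiple of $t$.

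\emph{Part 3.} Fix $t'>0$. The suspension semiflow is ergodic, and the law of $y_0$ is absolutely continuous. By \eqref{eq:shadow}, for almost every $v$, all limit points of the time averages of $\varphi(X_t(v))$ lie within $Ce^{-ct'}$ of $\mu_{t'}(\varphi)$. Letting $t'\to\infty$ and using a countable convergence-determining family of Lipschitz functions, we obtain equidistribution.

Also $T_n/n\to\bar R$ almost everywhere. By time $T_n+O(1)$ the orbit has returned to $\Sigma$ at least $n$ times. At the corresponding return, the projection of $\partial_vX_t$ along the flow onto $\Sigma$ has length at least $c\,1.15^n$. Since $T_{n+1}-T_n=o(n)$, Gr\"onwall's inequality gives the positive exponent.

Finally, an ergodic measure with an atom is a point mass at an equilibrium. This is impossible for $\mu$, because typical orbits cross $\Sigma$ with positive frequency, and the speed is bounded below near $\Sigma$.
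\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brownian}]
Let $\mathsf N(y)$ be the signed number of periods traveled during the return that defines $F(y)$. It is constant on each branch, and $|\mathsf N|\le n(a)$ on $aY$, so it has an exponential moment. For $T_n\le t<T_{n+1}$,
\begin{equation}\label{eq:position}
x(t)=x(T_0)+L\sum_{j<n}\mathsf N(y_j)+O(R(y_n)).
\end{equation}
Hence $x(t)/t\to L\bar R^{-1}\int\mathsf N\d\mu_Y$ at almost every point of every unstable curve in $\Sigma^\circ$. The reflection $x\mapsto-x$ is a symmetry of the flow that permutes these curves. It follows that $\int\mathsf N\d\mu_Y=0$.

We have $\Lc\mathsf N\in\Bc$, so $\phi=\sum_{n\ge1}\Lc^n\mathsf N$ converges in $\Bc$, and $\tilde{\mathsf N}=\mathsf N+\phi-\phi\circ F$ satisfies $\Lc\tilde{\mathsf N}=0$. This is Gordin's decomposition into an ergodic sequence of reverse martingale differences and a bounded coboundary. The sums of $\mathsf N$ therefore satisfy Donsker's invariance principle under $\mu_Y$, with variance $\varsigma^2=\int\tilde{\mathsf N}^2\d\mu_Y$; see \cite{MN}. The same holds under the law of $y_0$, because the law of $y_n$ converges to $\mu_Y$ in total variation.

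If $\varsigma=0$, the sums of $\mathsf N$ are essentially bounded. However, the branch $a_2$ consists of boundedly many steps followed by $n_*$ consecutive crossings. Since $n_*$ may be taken as large as we wish, $\mathsf N\ne0$ on $a_2Y$. The sums are then unbounded on the intervals $a_2^jY$ as $j\to\infty$. Thus $\varsigma>0$.

Finally, $T_n/n\to\bar R$ and $\max_{j\le n}R(y_j)=o(\sqrt n)$ almost surely. A time change in \eqref{eq:position} proves the theorem, with $2\mathfrak D=L^2\varsigma^2/\bar R$.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:appendix}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Since $Q'(p)=-1$, the potentials \eqref{eq:example} have type (L). The separatrices $q_1$ and $q_2$ come from the crests $p_1=p-L_1$ and $p_2=p+L_2$. Let $\tilde q_j(t)=q_j(t-t_j)$ be the time translate that is at the midpoint of its cell at $t=0$. All limits below are uniform in $\beta$.

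The speed on a separatrix is $\sqrt{-2V_\beta}\ge|Q|$. Hence $\tilde q_j(t)$ is within $Ce^{-|t|}$ of $p$ for $t>0$, and of $p_j$ for $t<0$, uniformly in $M$. As $M\to\infty$, it converges to $p$ for $t>0$ and to $p_j$ for $t<0$. By dominated convergence,
\begin{gather}
\nu e^{\nu t_j}Z_j\to\kk_{p_j}-\kk_p,\qquad\nu W_j\to1-J_0(L_j),\label{eq:limits}\\
\frac{D_j}M\to\Big|\int_{p_j}^pQ^2\sqrt{1+\beta\cos\Omega x}\d x\Big|.\notag
\end{gather}
Let $v_j(r)$ be the speed on the $j$th separatrix at distance $r$ from $p$. Then
\[
t_1-t_2=\int_0^1\Big(\frac1{v_1(r)}-\frac1{v_2(r)}\Big)\d r+O(1/M).
\]
We have $v_1/v_2=1+O(r)$ uniformly in $M$, while $r/v_1(r)$ is bounded and tends to zero pointwise. Thus $t_1-t_2\to0$.

The limiting vectors in \eqref{eq:limits} have squared norms $2-2J_0(L_j)$ and inner product $1-J_0(L_1)-J_0(L_2)+J_0(L)$. This gives part 1 of Assumption \ref{ass:wake} for large $L_j$. Their slopes at $p$ are $-J_1(L_1)$ and $J_1(L_2)$, which gives part 2. As $L\to\infty$, we have $\Omega p\to\pi/2$. The limit of $W_1/W_2$ then tends to one, and the limit of $D_1/D_2$ tends to
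\[
\int_0^{\pi/2}\cos^2\phi\sqrt{1+\beta\cos\phi}\d\phi\Big/\int_0^{\pi/2}\cos^2\phi\sqrt{1-\beta\cos\phi}\d\phi .
\]
This ratio exceeds one for $\beta=\frac12$ and is less than one for $\beta=-\frac12$, which gives part 3.

Now fix $M$ and add $\iota(x-p)^4$. The curvature at $p$ is unchanged, and the first zero on either side of $p$ is a simple zero at distance $O(\sqrt\iota)$ from $p_j$. The new potential therefore has type (W). Each loop consists of an incoming half and its time reversal. As $\iota\to0$, the incoming half converges to the old $q_j$, and the time of the turning point tends to $-\infty$.

Near $p_j$, the distance $r$ to $p_j$ satisfies $\ddot r\ge r/2$. Hence $r\le Ce^{ct}$ on the incoming half, uniformly in $\iota$. Dominated convergence now shows that the new $Z_j$, $W_j$ and $D_j$ converge to $Z_j$, $2W_j$ and $2D_j$. The three strict inequalities therefore persist.
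\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sine}]
After a translation and the subtraction of a constant, $V$ has type (L) with $L=2\ell$. Up to a common time shift, the separatrices are $p\pm\frac{2\ell}\pi\arctan e^{-t}$. At $\nu=\frac12$, the Fourier representation of $J_0$ and an integration by parts show that $\la Z_1,Z_2\ra$ is a positive multiple of
\[
\mathcal I=\frac2\pi\int_0^{\pi/2}\operatorname{Re}\big[\hat Z(\ell\cos\phi)^2\big]\d\phi,\qquad\hat Z(\xi)=2i\xi\int_0^1\sqrt{\cot(\pi r/2)}\,e^{i\xi r}\d r .
\]
The endpoint expansion for Fourier integrals \cite[Section 2.8]{Erd} gives, as $\xi\to\infty$,
\[
\frac{\hat Z(\xi)}{2i\xi}=\sqrt2\,e^{i\pi/4}\xi^{-1/2}+\frac\pi{2\sqrt2}e^{i(\xi-3\pi/4)}\xi^{-3/2}+O(\xi^{-5/2}).
\]
Hence $\operatorname{Re}[\hat Z(\xi)^2]=-4\pi\sin\xi+O(1/(1+\xi))$ for $\xi\ge0$. By stationary phase,
\[
\mathcal I=-4\sqrt{2\pi/\ell}\,\sin(\ell-\pi/4)+O(\ell^{-1}\log\ell)>0 .
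\]
By continuity, $\la Z_1,Z_2\ra>0$ for some $\nu>\frac12$.

Use the scaling \eqref{eq:scaling} with $B_+=16$. By symmetry all the $w_e$ coincide, and \eqref{eq:melnikov} allows us to choose $\gamma$ so that they equal $\delta$. Then \eqref{eq:limit} holds and $G\to0$ as $\eps\to0$. Also $B_-\ge B_+$, by the Cauchy--Schwarz inequality. The intervals
\[
I_\pm=\{z:\pm z>0,\ \tfrac14\le B_\pm|z|^\nu\le2\}
\]
lie in $[-\frac18,\frac18]$. For small $\eps$, we have $g>\frac12$ on one end face of $I_\pm\times\mathbb B$ and $g<-\frac12$ on the other, and $|G|<1$ throughout. These are open conditions on the parameters. The image of a path that joins the two end faces therefore contains such a path in each of $I_+\times\mathbb B$ and $I_-\times\mathbb B$. Nested compact subpaths give an orbit with any prescribed sequence of signs of $z$, that is, of crossings and reflections.
\end{proof}

\end{document}
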